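\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\mS}{\mathbb S}
\newcommand{\mI}{\mathbb I}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spec}{\mathrm{Sp}^{\Sigma}}
\newcommand{\sm}{\wedge}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}

\title{A short proof of the monoidal uniqueness of spectra}
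\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Shipley's theorems on the uniqueness of the smash
product of spectra. For a simplicial model category, the comparison functor is
an extension of scalars. For an arbitrary stable monoidal model category, every
left Quillen functor from spectra which takes the sphere to the unit has a
symmetric monoidal derived functor. Its coherence comes down to the fact that
all transpositions are conjugate. This second argument needs no desuspension
of the unit, and it avoids a gap in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Several model categories of spectra carry a symmetric monoidal smash product,
and they all induce the same product on the stable homotopy category.
Shipley~\cite{Sh} explained this by mapping the category $\spec$ of symmetric
spectra~\cite{HSS} into a general stable monoidal model category, and then
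deciding when the resulting functor is an equivalence. In this paper we give
simpler proofs of her theorems. Throughout, \emph{monoidal} means symmetric
monoidal, for functors as well as for categories.

The first two theorems concern simplicial model categories. A \emph{cofibrant
desuspension} of the unit $\mI$ is a cofibrant object $D$ with a weak
equivalence $D\otimes S^1\to\mI$.

\begin{theorem}\label{A}
Let $\C$ be a stable simplicial monoidal model category with a cofibrant
desuspension of the unit. Then $\C$ receives a simplicial, strong monoidal,
left Quillen functor from $\spec$ with its positive stable model structure.
\end{theorem}

Call the unit \emph{spherical} if it is a small weak generator of $\Ho(\C)$
and $[\mI,\mI]_*$ is the free $\pi_*^s$-module on the identity map.

\begin{theorem}\label{B}
For $\C$ as in Theorem~\ref{A}, a monoidal Quillen equivalence from the
positive stable structure on $\spec$ to $\C$ exists exactly when the unit of
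$\C$ is spherical.
\end{theorem}

Sharper forms appear as Theorems~\ref{simp} and~\ref{simp-eq}. The functor is
isomorphic to Shipley's. We write it as a composite of two functors which are
strong monoidal for formal reasons, so that no structure maps, presentations
or pairings need to be constructed.

The main new argument concerns the homotopy category. Here we assume neither a
simplicial structure nor, in contrast to~\cite{Sh}, any desuspension of the
unit.

\begin{theorem}\label{C}
Every stable monoidal model category $\C$ admits an exact, $\pi_*^s$-linear,
strong monoidal functor $\Ho(\spec)\to\Ho(\C)$.
\end{theorem}

\begin{theorem}\label{D}
For a stable monoidal model category $\C$, an exact, $\pi_*^s$-linear,
monoidal equivalence $\Ho(\spec)\simeq\Ho(\C)$ exists exactly when the unit of
$\C$ is spherical.
\end{theorem}

These follow from Theorems~\ref{gen} and~\ref{gen-eq}. Instead of building a
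special functor, we take any left Quillen functor $L$ from spectra to $\C$
with $L\mS\simeq\mI$. Since $k$-fold spectra are again a model for spectra,
the $k$th smash power of $L$ determines a functor $\Phi_k$ on the stable
homotopy category. The symmetric group $\Sigma_k$ acts on $\Phi_k$, and there
are coherent isomorphisms $\Phi_kA\sm\Phi_lB\cong\Phi_{k+l}(A\sm B)$. A
transposition which exchanges two copies of the unit acts trivially, and
therefore all transpositions do. This allows us to identify all the $\Phi_k$,
which makes $\Phi_1$ monoidal.

As in~\cite{Sh}, one case of Margolis' conjecture follows.

\begin{theorem}\label{E}
If a stable homotopy category in Margolis' sense has an underlying stable
monoidal model category, then it is monoidally equivalent to $\Ho(\spec)$.
\end{theorem}

Section~\ref{sec-lift} is not needed for any of these theorems. It concerns
the refinement of Theorem~\ref{C} in~\cite[Theorem 6.2]{Sh}, which asserts
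that the functor comes from a Quillen pair preserving the unit up to
isomorphism. The proof there extends a given cylinder object to a cosimplicial
resolution. This is not always possible, and the refinement is false as stated
(Example~\ref{counter}). We prove it under a corrected hypothesis which is
also necessary.

{\em Acknowledgments and earlier work:}
The theorems above are due to Shipley, apart from the removal of the
desuspension in the last three. Two other approaches on the homotopy level
also avoid that hypothesis. Lenhardt~\cite[Theorem 7.4]{Le} shows that a left
Quillen functor taking the sphere to the unit has a strong monoidal derived
functor. He first classifies left Quillen functors out of spectra together
with their derived natural transformations, and uses this to construct a smash
product and a coherent action on every stable homotopy category of a model
category. Lurie~\cite[\S4.8.2]{HA} deduces uniqueness from the idempotence of
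spectra under the tensor product of presentable $\infty$-categories. We borrow
the idea of idempotence, but Lemma~\ref{key} takes the place of both the
classification and the higher coherence theory. The homotopical input consists
of four published results, collected in Theorem~\ref{input}, none of which
involves a monoidal structure on a model category.

External products of spectra go back to Boardman; see~\cite[Part III]{Ad}. The
use of bispectra to compare models is credited to Hopkins in~\cite{H2}.
Lemma~\ref{key} is in the spirit of Voevodsky's cyclic permutation
condition~\cite{V}. Section~\ref{sec-simp} rests on the classical universal
property of symmetric sequences; compare also~\cite[I.2]{MM}.

\section{Preliminaries on model categories}

Model categories are complete and cocomplete. A pointed model category is
\emph{stable} if suspension is an equivalence of its homotopy category. That
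category is then triangulated and carries an action of $\pi_*^s$. Derived
functors of left Quillen functors between stable model categories are exact
and $\pi_*^s$-linear \cite[\S2 and Lemma 6.1]{SS}. An object $X$ is a
\emph{small weak generator} if $[X,-]_*$ preserves coproducts and detects
isomorphisms.

\begin{definition}
A \emph{monoidal model category} is a model category with a monoidal product
$\sm$ which preserves colimits in each variable and satisfies two axioms.
First, the pushout product $i\bx j$ of two cofibrations is a cofibration,
which is trivial if $i$ or $j$ is. Second, if $Q\to\mI$ is a weak equivalence
and $Q$ and $X$ are cofibrant, then $Q\sm X\to X$ is a weak equivalence.

A \emph{monoidal Quillen equivalence} is a Quillen equivalence whose left
adjoint is strong monoidal and takes such a map $Q\to\mI$ to a weak
equivalence.
\end{definition}

By lifting, it suffices to impose the conditions on $Q\to\mI$ for one trivial
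fibration with cofibrant source. The product of cofibrant objects makes
$\Ho(\C)$ monoidal \cite[\S4.3]{H1}.

Let $\Sp$ denote sequential spectra of simplicial sets with the stable model
structure of~\cite{BF}. In both $\Sp$ and $\spec$ we write $F_n$ for the left
adjoint of $A\mapsto A_n$, and $\mS=F_0S^0$.

Symmetric spectra are the $\mS$-modules in symmetric sequences, and $\mS$ is
the free commutative monoid on $(*,S^1,*,\dots)$. We have
$F_mK\sm F_nK'\cong F_{m+n}(K\sm K')$. If $\lambda\colon F_1S^1\to\mS$ is the
canonical map, then $\lambda\sm F_nS^0$ corepresents the adjoint structure map
$A_n\to\Omega A_{1+n}$. See \cite[\S2.2, \S3.1]{HSS} and \cite[\S7]{H2}.

In the \emph{positive level} model structure on $\spec$, fibrations and weak
equivalences are detected in the levels $n\geq1$. The \emph{positive stable}
structure is its left Bousfield localization whose fibrant objects are the
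spectra which are $\Omega$-spectra in the levels $n\geq 1$. In this structure
$\lambda$ is a cofibrant approximation of $\mS$, and the identity is a
monoidal Quillen equivalence to the usual stable structure. See
\cite[\S14]{MMSS}, and \cite{GG} for simplicial sets.

We use two standard lemmas. The second is the argument of
\cite[Theorem 5.3]{SS}.

\begin{lemma}\label{local}
Let $\N'$ be a left Bousfield localization of $\N$. A right Quillen functor
$\C\to\N$ which takes fibrant objects to fibrant objects of $\N'$ is a right
Quillen functor $\C\to\N'$.
\end{lemma}

\begin{proof}
Localization changes neither the trivial fibrations nor the fibrations between
local objects \cite[Proposition 3.3.16]{Hi}. A right adjoint is right Quillen
once it preserves trivial fibrations and fibrations between fibrant objects
\cite[Corollary A.2]{Du}.
\end{proof}

\begin{lemma}\label{recog}
Let $\C$ be a stable monoidal model category with spherical unit. Let $L$ be a
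left Quillen functor to $\C$ from one of the stable model categories of
spectra above. If its derived functor $\Phi$ satisfies $\Phi\mS\cong\mI$, then
$L$ is a Quillen equivalence.
\end{lemma}

\begin{proof}
The right adjoint $\Psi$ of $\Phi$ is exact, and $\pi_*\Psi Z=[\mI,Z]_*$. So
$\Psi$ preserves coproducts and detects isomorphisms. For $A=\mS$, the
adjunction unit $A\to\Psi\Phi A$ induces the $\pi_*^s$-linear map
$\pi_*^s\to[\mI,\mI]_*$ taking $1$ to the identity, which is bijective. The
spectra at which the adjunction unit is invertible thus form a localizing
subcategory containing $\mS$, so it is always invertible. Since $\Psi$ detects
isomorphisms, the counit is invertible too.
\end{proof}

\section{Margolis' conjecture}

A \emph{stable homotopy category} $\mathscr S$ in the sense of
\cite[Chapter 2, \S1]{Ma} is a triangulated category with coproducts and a
bi-exact monoidal product whose unit is a small weak generator. It comes with
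an exact, strong monoidal equivalence from the finite Spanier--Whitehead
category to its subcategory of small objects. This equivalence defines an
action of $\pi_*^s$ on $\mathscr S$ \cite[\S3]{SS}. An \emph{underlying}
stable monoidal model category is a stable monoidal model category $\C$ with
an exact, $\pi_*^s$-linear, monoidal equivalence $\mathscr S\simeq\Ho(\C)$.

\begin{proof}[Proof of Theorem~\ref{E}]
The graded endomorphisms of the unit of $\mathscr S$ are those of $S^0$ in the
Spanier--Whitehead category, so they form the free $\pi_*^s$-module on the
identity. Hence the unit of $\C$ is spherical, and Theorem~\ref{D} applies.
\end{proof}

\section{The simplicial case}\label{sec-simp}

A \emph{stable simplicial monoidal model category} is a stable monoidal model
category which is also simplicial, in such a way that the two products commute
coherently. That is, there are natural isomorphisms
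\[ (X\otimes K)\sm(Y\otimes K')\cong(X\sm Y)\otimes(K\sm K') \]
for pointed simplicial sets $K$ and $K'$, compatible with the associativity,
symmetry and unit isomorphisms. In this section $\C$ is such a category, with
a cofibrant desuspension $\eta\colon D\otimes S^1\to\mI$.

\begin{theorem}\label{simp}
There is a simplicial Quillen pair $L\colon\spec\rightleftarrows\C\colon R$
for the positive stable structure, such that $L$ is strong monoidal and
$L\lambda$ is a weak equivalence.
\end{theorem}

\begin{theorem}\label{simp-eq}
The following are equivalent.
\begin{enumerate}
\item Some exact $\pi_*^s$-linear equivalence $\Ho(\spec)\simeq\Ho(\C)$ takes
$\mS$ to $\mI$.
\item The unit of $\C$ is spherical.
\item The positive stable structure on $\spec$ has a simplicial monoidal
Quillen equivalence to $\C$.
\item A chain of monoidal Quillen equivalences joins $\C$ to the usual stable
structure on $\spec$.
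\end{enumerate}
\end{theorem}

\begin{proof}
The unit of $\spec$ is spherical, so (1) implies (2). Theorem~\ref{simp} and
Lemma~\ref{recog} show that (2) implies (3). Comparing the two stable
structures on $\spec$ gives (4) from (3), and passing to derived functors
gives (1) from (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simp}]
For a symmetric sequence $A$ put
\[ GA=\bigvee_{n\geq0}D^{\sm n}\otimes_{\Sigma_n}A_n . \]
The functor $G$ preserves colimits and simplicial tensors. It is strong
monoidal, because $GA\sm GB$ and $G(A\otimes B)$ are both the wedge of the
objects $D^{\sm(m+n)}\otimes_{\Sigma_m\times\Sigma_n}(A_m\sm B_n)$. So $G\mS$
is the free commutative monoid on $D\otimes S^1$, and $\eta$ extends to a map
of commutative monoids $G\mS\to\mI$. For an $\mS$-module $A$ define
\[ LA=\mI\sm_{G\mS}GA . \]
This is the functor $G$ from $\mS$-modules to $G\mS$-modules, followed by
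extension of scalars. Both are strong monoidal and preserve colimits and
tensors, so the same holds for $L$. As $\spec$ is locally presentable, $L$ has
a right adjoint $R$, and the adjunction is simplicial.

The spectrum $F_nK$ is the free $\mS$-module on $\Sigma_{n+}\sm K$ in level
$n$. Therefore
\[ LF_nK=D^{\sm n}\otimes K,\qquad L\lambda=\eta,\qquad
(RZ)_n=\map(D^{\sm n},Z). \]
For $n\geq1$ the object $D^{\sm n}$ is cofibrant, so $R$ is right Quillen for
the positive level structure. The adjoint structure map of $RZ$ in level
$n\geq1$ is $\map(\eta\sm D^{\sm n},Z)$, and $\eta\sm D^{\sm n}$ is a weak
equivalence between cofibrant objects. So $RZ$ is positive stably fibrant when
$Z$ is fibrant. Now apply Lemma~\ref{local}.
\end{proof}

\section{The non-simplicial case}\label{sec-gen}

Let $\C$ be any stable monoidal model category. For a pointed cocomplete
category $\N$, write $s\N$ for its category of simplicial objects. Pointed
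simplicial sets act on $s\N$ by $(Y\sm K)_q=Y_q\sm K_q$, the wedge of copies
of $Y_q$ indexed by the non-base elements of $K_q$. We quote the following
results.

\begin{theorem}\label{input}\leavevmode
\begin{enumerate}
\item \cite[Theorem 5.1(1)]{SS} Every cofibrant and fibrant object of a stable
model category is the image of $\mS$ under a left Quillen functor from $\Sp$.
\item \cite[Theorem 4.2.5]{HSS} The left adjoint $V\colon\Sp\to\spec$ of the
forgetful functor is a Quillen equivalence to the usual stable structure. It
takes $\mS$ to $\mS$.
\item \cite[Theorem 1.2 and \S\S5--6]{Du} If $\N$ is a left proper cellular
model category, then the Reedy structure on $s\N$ has a left Bousfield
localization which is a simplicial model category. Its fibrant objects are the
Reedy fibrant objects whose simplicial operators are weak equivalences. The
constant functor $\N\to s\N$ is a left Quillen equivalence.
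\item \cite[Theorems 3.4 and 5.1]{H2} If $\N$ is a pointed, simplicial, left
proper cellular model category, then the projective level structure on the
category $\Sp(\N)$ of sequential $S^1$-spectra in $\N$ has a left Bousfield
localization whose fibrant objects are the level fibrant $\Omega$-spectra. If
$\N$ is stable, then $F_0\colon\N\to\Sp(\N)$ is a left Quillen equivalence.
\end{enumerate}
The localizations in {\rm(3)} and {\rm(4)} are again left proper and cellular
\cite[Theorem 4.1.1]{Hi}.
\end{theorem}

We apply (3) and (4) only to categories built from $\Sp$, never to $\C$. Give
$\Ho(\Sp)$ the smash product of $\Ho(\spec)$ by means of $V$. By (1) there is
a left Quillen functor $L\colon\Sp\to\C$ with $L\mS\cong\mI$ in $\Ho(\C)$. So
the next statement implies Theorem~\ref{C}.

\begin{theorem}\label{gen}
Let $L\colon\Sp\to\C$ be any left Quillen functor with $L\mS\cong\mI$ in
$\Ho(\C)$. Then its derived functor admits a strong monoidal structure.
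\end{theorem}

\begin{theorem}\label{gen-eq}
The following are equivalent.
\begin{enumerate}
\item Some exact $\pi_*^s$-linear equivalence $\Ho(\spec)\simeq\Ho(\C)$ takes
$\mS$ to $\mI$.
\item The unit of $\C$ is spherical.
\item There are Quillen equivalences $\spec\leftarrow\Sp\to\C$ with strong
monoidal derived functors.
\item Some exact $\pi_*^s$-linear equivalence $\Ho(\spec)\simeq\Ho(\C)$ is
monoidal.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{gen} and Lemma~\ref{recog} show that (2) implies (3). The
implications $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$ are immediate.
\end{proof}

The monoidal content of Theorem~\ref{gen} lies in the following lemma. We
write $\tw$ for symmetry isomorphisms, and $\chi\in\Sigma_{k+l}$ for the
permutation which moves the first $k$ letters past the last $l$.

\begin{lemma}\label{key}
Let $(\cH,\sm,\mS)$ and $(\T,\sm,\mI)$ be monoidal categories. For $k\geq1$
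let $\Phi_k\colon\cH\to\T$ be a functor on which $\Sigma_k$ acts by natural
automorphisms $\sigma_*$. Suppose given natural isomorphisms
\[ \phi\colon\Phi_kA\sm\Phi_lB\longrightarrow\Phi_{k+l}(A\sm B) \]
which are associative, are $\Sigma_k\times\Sigma_l$-equivariant, and satisfy
\begin{equation}\label{comm}
\phi\circ\tw=\Phi_{k+l}(\tw)\circ\chi_*\circ\phi .
\end{equation}
Then every isomorphism $u\colon\mI\to\Phi_1\mS$ is the unit map of a strong
monoidal structure on $\Phi_1$.
\end{lemma}

\begin{proof}
We first show that all the actions are trivial. The symmetries of $\mS\sm\mS$
and of $\Phi_1\mS\sm\Phi_1\mS\cong\mI\sm\mI$ are identity maps. So
by~\eqref{comm}, $\Sigma_2$ acts trivially on
$\Phi_2(\mS\sm\mS)\cong\Phi_2\mS$. For $k\geq1$, the equivariant isomorphism
$\Phi_kA\sm\Phi_2\mS\cong\Phi_{k+2}A$ now shows that one transposition acts
trivially on $\Phi_{k+2}$. Its conjugates generate $\Sigma_{k+2}$, so the
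whole group acts trivially. The remaining case of $\Phi_2$ follows from the
$\Sigma_2$-equivariant isomorphisms
$\Phi_2A\cong\Phi_2A\sm\Phi_1\mS\cong\Phi_3A$. Thus $\chi_*$ can be deleted
from~\eqref{comm}.

Let $j\colon\Phi_k\to\Phi_{k+1}$ be the natural isomorphism
\[ \Phi_kA\xrightarrow{1\sm u}\Phi_kA\sm\Phi_1\mS\xrightarrow{\ \phi\ }
\Phi_{k+1}(A\sm\mS)\cong\Phi_{k+1}A . \]
Associativity gives $\phi(1\sm j)=j\phi$, and then~\eqref{comm} gives
$\phi(j\sm1)=j\phi$. Put
\[ \mu=j^{-1}\phi\colon\Phi_1A\sm\Phi_1B\longrightarrow\Phi_1(A\sm B). \]
This isomorphism is symmetric by~\eqref{comm} and unital by the definition of
$j$. It is associative because
\[ \mu(\mu\sm1)=j^{-2}\phi(\phi\sm1)=j^{-2}\phi(1\sm\phi)=\mu(1\sm\mu).
\qedhere \]
\end{proof}

To produce the functors $\Phi_k$ we use $k$-fold spectra. A spectrum is a
family of pointed sets $(A_n)_q$ together with operators between them. In
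other words, $\Sp$ is the category of pointed presheaves on its full
subcategory $\cP$ with objects $F_n\Delta[q]_+$. Let $\M_k$ be the category of
functors from $(\cP^{\mathrm{op}})^k$ to pointed sets which preserve zero maps
in each variable. Thus $\M_1=\Sp$, and singling out the last variable gives
$\M_{k+1}=\Sp(s\M_k)$. The group $\Sigma_k$ acts on $\M_k$ by permuting the
variables, and the smash product of pointed sets gives an external product
$\boxtimes\colon\M_k\times\M_l\to\M_{k+l}$.

For a left Quillen functor $L\colon\Sp\to\C$, define $L_k\colon\M_k\to\C$ by
the coend
\[ L_kX=\int^{P_1,\dots,P_k\in\cP}
LP_1\sm\dots\sm LP_k\sm X(P_1,\dots,P_k). \]
Then $L_1=L$, and $L_k$ has the right adjoint $R_k$ given by
\[ (R_kZ)(P_1,\dots,P_k)=\C(LP_1\sm\dots\sm LP_k,Z). \]
Since $\sm$ preserves colimits, regrouping and permuting the factors gives
natural isomorphisms
\[ m\colon L_kX\sm L_lY\to L_{k+l}(X\boxtimes Y),\qquad
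c_\sigma\colon L_kX\to L_k(\sigma X). \]
Identify $\chi(X\boxtimes Y)$ with $Y\boxtimes X$. Coherence in $\C$, applied
under the coend, gives
\begin{equation}\label{ids}
\begin{aligned}
c_{\sigma\tau}&=c_\sigma c_\tau, &\qquad m(m\sm1)&=m(1\sm m),\\
m(c_\sigma\sm c_\tau)&=c_{\sigma\times\tau}\,m, &\qquad m\,\tw&=c_\chi\,m .
\end{aligned}
\end{equation}
All of this applies in particular to $V\colon\Sp\to\spec$.

\begin{proposition}\label{multi}
The categories $\M_k$ have model structures such that
\begin{enumerate}
\item permutations and external products preserve cofibrant objects,
\item $L_k$ is left Quillen for every $\C$ and $L$ as above, and
\item $V_k\colon\M_k\to\spec$ is a Quillen equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
The model category $\M_1=\Sp$ is stable, left proper and cellular
\cite[\S3]{H2}. Inductively, parts (3) and (4) of Theorem~\ref{input} give
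$\M_{k+1}=\Sp(s\M_k)$ a model structure with the same properties, for which
$-\boxtimes\mS\colon\M_k\to\M_{k+1}$ is a Quillen equivalence.

For (1), recall that localization does not change the cofibrations. The usual
generators of the Reedy and level structures therefore show that the
cofibrations of $\M_k$ are generated by the $k$-fold external pushout products
of the maps $F_n\partial\Delta[q]_+\to F_n\Delta[q]_+$. These generators are
closed under permutations and external pushout products.

We prove (2) by induction. For a spectrum $B$, let $\Hom(B,-)$ be the right
adjoint of $L_k(-)\sm LB\colon\M_k\to\C$. The pairing $L_k(-)\sm L(-)$
satisfies the pushout product axiom. So for a cofibration $B\to B'$ and a
fibration $Z\to Z'$, the map
\[ \Hom(B',Z)\longrightarrow\Hom(B,Z)\times_{\Hom(B,Z')}\Hom(B',Z') \]
is a fibration, and it is trivial if either given map is. The simplicial
object $(R_{k+1}Z)_n$ has $q$-simplices $\Hom(F_n\Delta[q]_+,Z)$ and $q$th
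matching object $\Hom(F_n\partial\Delta[q]_+,Z)$. Hence
$Z\mapsto(R_{k+1}Z)_n$ is right Quillen for the Reedy structure.

If $Z$ is fibrant, then $\Hom(-,Z)$ preserves weak equivalences between
cofibrant spectra, by Ken Brown's lemma. The simplicial operators and the
adjoint structure maps of $R_{k+1}Z$ are obtained by applying this functor to
the stable equivalences
\[ F_n\Delta[p]_+\to F_n\Delta[q]_+\qquad\text{and}\qquad
F_{n+1}(\Delta[q]_+\sm S^1)\to F_n\Delta[q]_+ , \]
so they are weak equivalences. Applying Lemma~\ref{local}, first to $s\M_k$
and then to $\Sp(s\M_k)$, shows that $R_{k+1}$ is right Quillen.

For (3), we have $V_{k+1}(X\boxtimes\mS)\cong V_kX\sm V\mS\cong V_kX$. Since
$V_1=V$ and $-\boxtimes\mS$ are Quillen equivalences, so is every $V_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Put $\cH=\Ho(\spec)$ and $\T=\Ho(\C)$. Regard $V_k$ and $L_k$ as functors from
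the cofibrant objects of $\M_k$ to $\cH$ and $\T$. By
Proposition~\ref{multi}, $V_k$ is the localization at the weak equivalences,
up to an equivalence of categories, and $L_k$ inverts the weak equivalences.
So there is a functor $\Phi_k\colon\cH\to\T$ with a natural isomorphism
$\Phi_kV_k\cong L_k$, which we use to identify the two sides. In particular,
$\Phi_1$ is the derived functor of $L$.

Localization commutes with finite products of categories. Hence natural
transformations between functors on $\cH^r$ correspond bijectively to natural
transformations between their composites with
$V_{k_1}\times\dots\times V_{k_r}$. There are thus unique natural isomorphisms
$\sigma_*\colon\Phi_k\to\Phi_k$ and
$\phi\colon\Phi_kA\sm\Phi_lB\to\Phi_{k+l}(A\sm B)$ such that
\[ c^L_\sigma=\Phi_k(c^V_\sigma)\circ\sigma_*,\qquad
m^L=\Phi_{k+l}(m^V)\circ\phi . \]

Substitute these formulas into the four identities~\eqref{ids} for $L$. By
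naturality the terms coming from $V$ move to the left, where they cancel by
the same identities for $V$. What remains says that $\sigma\mapsto\sigma_*$ is
an action, and that $\phi$ is associative, is equivariant and
satisfies~\eqref{comm}. For instance, the last identity becomes
\[ \Phi_{k+l}(m^V)\,\phi\,\tw=\Phi_{k+l}(c^V_\chi m^V)\,\chi_*\,\phi
=\Phi_{k+l}(m^V)\,\Phi_{k+l}(\tw)\,\chi_*\,\phi . \]
Since $\Phi_1\mS\cong L\mS\cong\mI$, Lemma~\ref{key} makes $\Phi_1$ strong
monoidal.
\end{proof}

This completes the proofs of Theorems~\ref{A}--\ref{E}.

\section{Desuspensions of the unit}\label{sec-lift}

A \emph{good desuspension} in~\cite[Definition 6.1]{Sh} is a cofibrant object
$D$ with a cylinder $D\vee D\to J\to D$ and a weak equivalence
$J/(D\vee D)\to\mI$. From this, \cite[Theorem 6.2]{Sh} asserts condition (3)
below. The right hypothesis is that the cylinder be part of a
\emph{cosimplicial resolution}, meaning a Reedy cofibrant cosimplicial object
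whose operators are weak equivalences.

\begin{theorem}\label{lift}
For a stable monoidal model category $\C$ the following are equivalent.
\begin{enumerate}
\item There is a cosimplicial resolution $D^\bullet$ with a weak equivalence
$\eta\colon D^1/(D^0\vee D^0)\to\mI$.
\item There is a Quillen pair $(L,R)$ from the positive stable structure on
$\spec$ to $\C$ such that $L\mS\cong\mI$ and $L\lambda$ is a weak equivalence.
\item There is such a pair for which $R$ is lax monoidal and the derived
functor of $L$ is strong monoidal.
\end{enumerate}
\end{theorem}

We use Shipley's functor $R$, but prove monoidality first and deduce the
$\Omega$-spectrum condition from it. The Reedy cofibrancy of products needed
in the proof is known; compare~\cite{Ba}.

\begin{proof}
Clearly (3) implies (2), and (2) gives (1) with $D^q=LF_1\Delta[q]_+$.
Assume~(1).

First, the degreewise product of two resolutions $A$ and $B$ is a resolution.
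Only Reedy cofibrancy needs proof. Consider the diagram
$(S,T)\mapsto A^S\sm B^T$ on pairs of nonempty subsets of $[q]$. Its latching
map at $(S,T)$ is the pushout product of latching maps of $A$ and $B$, hence a
cofibration. Let $U$ be the downward closed set of pairs with
$S\cup T\neq[q]$. Adjoining the other pairs one at a time shows that
$\colim_U\to A^q\sm B^q$ is a cofibration. The pairs $(S,S)$ are cofinal in
$U$, since the diagonal is right adjoint to union. So this cofibration is the
$q$th latching map of $A\sm B$.

Define $(RZ)_n=\C((D^\bullet)^{\sm n},Z)$. Smashing maps together makes $R$ a
lax monoidal functor to symmetric sequences, so $R\mI$ is a commutative
monoid. The map $\eta$ is a loop $S^1\to(R\mI)_1$, and so extends to a map of
commutative monoids $\mS\to R\mI$. Restricting scalars makes $R$ a lax
monoidal functor to $\spec$. Each set $((RZ)_n)_q$ is corepresentable in $Z$,
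and every symmetric spectrum is a colimit of the $F_n\Delta[q]_+$. Hence $R$
has a left adjoint $L$, with
\[ LF_n\Delta[q]_+=(D^q)^{\sm n},\qquad L\mS=\mI,\qquad L\lambda=\eta . \]
Since $(D^\bullet)^{\sm n}$ is a resolution for $n\geq1$, this is a Quillen
pair for the positive level structure \cite[Corollary 5.4.4]{H1}. The oplax
structure map $\nabla\colon L(A\sm B)\to LA\sm LB$ is the identity when
$A=F_mS^0$ and $B=F_nS^0$.

Now let $P\to P'$ be a map of left Quillen functors on the positive level
structure which is a weak equivalence on $F_nS^0$ for all $n\geq1$. Then
$PF_n\Delta[\bullet]_+\to P'F_n\Delta[\bullet]_+$ is a weak equivalence of
resolutions, so mapping it into a fibrant object gives a weak equivalence
\cite[Corollary 16.5.5]{Hi}. Thus the map of right adjoints is a weak
equivalence on fibrant objects, and so $P\to P'$ is one on cofibrant objects
\cite[Corollary 1.4.4]{H1}. Smashing with a positive cofibrant spectrum is
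left Quillen for the positive level structure, because
$F_mi\bx F_nj=F_{m+n}(i\bx j)$. We may therefore apply this observation to
each variable of $\nabla$ in turn. It shows that $\nabla$ is a weak
equivalence for all positive cofibrant $A$ and $B$.

In particular $L(\lambda\sm F_nS^0)=(\eta\sm1)\nabla$ is a weak equivalence
for $n\geq1$. So $L(\lambda\sm F_n\Delta[\bullet]_+)$ is a weak equivalence of
resolutions, and mapping it into a fibrant $Z$ shows that
$(RZ)_n\to\Omega(RZ)_{1+n}$ is a weak equivalence. By Lemma~\ref{local},
$(L,R)$ is a Quillen pair for the positive stable structure. The maps $\nabla$
and $\eta$ make the derived functor of $L$ strong monoidal.
\end{proof}

\begin{example}\label{counter}
A good desuspension does not imply these conditions. Let
$\Delta_{\leq1}\subset\Delta$ be the full subcategory on $[0]$ and $[1]$.
Consider presheaves of pointed simplicial sets on the free monoidal category
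$\coprod_n\Sigma_n\wr\Delta_{\leq1}$ which it generates, with the convolution
product. Let $D$ and $J$ be represented by $[0]$ and $[1]$, and put
$T=J/(D\vee D)$. Let $\C$ be the category of modules over the free commutative
monoid $\mI=\Sym(T)$. We use the same letters for $D$, $J$, $T$ and the free
modules on them.

Realizing $([e_1],\dots,[e_n])$ as
$(\Delta[e_1]\times\dots\times\Delta[e_n])_+$ in level $n$ gives a strong
monoidal, colimit preserving functor $|-|\colon\C\to\spec$. It takes $D$, $J$
and $T\to\mI$ to $F_1S^0$, $F_1\Delta[1]_+$ and $\lambda$. It takes objectwise
weak equivalences to level equivalences, since realization in each variable is
a pushout along an injection.

As generating cofibrations, take the pushout products of one map
$\mI\sm(\partial\Delta[q]_+\to\Delta[q]_+)$ with any number of copies of
$*\to D$ and $D\vee D\to J$. Let the weak equivalences be the maps which
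realize to stable equivalences. The generators realize to cofibrations, and
maps with the right lifting property against them are objectwise weak
equivalences. So Smith's theorem \cite[\S1]{Be}, \cite[\S A.2.6]{HTT} gives a
model structure. It is monoidal: the unit is cofibrant, pushout products of
generators are cofibrations, and triviality is detected in $\spec$. The
cylinder $J$ and the map $T\to\mI$ form a good desuspension. Hence
$\Sigma\mI\sm D\cong\mI$ in $\Ho(\C)$, and $\C$ is stable.

The presheaf $T$ is discrete with just one non-base element, the identity of
$[1]$. So each value of $\mI$ is discrete with at most one non-base element.
There is therefore a map $w\colon\mI\times\mI\to\mI$ in $\C$ with $w(x,x)=x$
and $w(x,*)=w(*,x)=*$. Suppose that $A^\bullet$ and $\eta$ satisfy
Theorem~\ref{lift}(1), and regard $\eta$ as a $1$-simplex of
$\C(A^\bullet,\mI)$. The faces of $s_0\eta$ are $(\eta,\eta,*)$ and those of
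$s_1\eta$ are $(*,\eta,\eta)$. So $w(s_0\eta,s_1\eta)$ has faces $(*,\eta,*)$,
and $\eta$ is zero in $[\Sigma A^0,\mI]$. As $\eta$ is a weak equivalence,
this forces $\mI\cong0$ in $\Ho(\C)$, contradicting $|\mI|=\mS$.
\end{example}

\end{document}
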